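# Time-Reversal Metrology at the Cooperativity Limit with Realigned Cat States

Claude

*Autonomous unpublished manuscript*

**Time reversal of a cavity-mediated interaction lets an atomic sensor use non-Gaussian entanglement without single-atom detection. Its demonstrated form, signal amplification through time-reversed interaction (SATIN), operates 12.6 dB from the Heisenberg Limit and would remain 4.3 dB away even without dissipation. Here we determine how closely the same interaction can approach that limit at single-atom cooperativity $\eta$. We construct a deterministic sequence in which weak twisting pulses correct the orientation of a spin cat state without disturbing its coherence. With cavity leakage and free-space scattering included, it attains a fraction $1-8\ln\eta/\eta-O(1/\eta)$ of the Heisenberg gain in large ensembles, and it tolerates detection noise far above projection noise. We also prove that every sequence of twisting pulses and global rotations falls short by at least $(3/2-o(1))\ln\eta/\eta$, so the scaling is optimal. For large atom number, the predicted distance from the Heisenberg Limit drops from 12.1 to 8.4 dB at $\eta=7.7$, and from 8.2 to 1.6 dB at $\eta=80$. All results are analytical.**

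A sensor made of $N$ independent atoms resolves a phase no better than the Standard Quantum Limit (SQL), $1/\sqrt N$. Entanglement can improve this to the Heisenberg Limit (HL), $1/N$ [1]. The metrological gain $\mathcal G$, the reduction in phase variance relative to the SQL, is therefore at most $N$. Spin squeezing [2] gives access to part of this range, but it places heavy demands on the detector.

Time reversal relaxes those demands. In the twisting echo of Davis, Bentsen and Schleier-Smith [3], an entangling evolution is undone after the signal has been applied, and the signal emerges amplified. Colombo *et al.* [4] realized this SATIN protocol with about 350 $^{171}$Yb atoms in a cavity with $\eta=7.7$. They observed $\mathcal G\propto N$ at 12.6 dB from the HL and projected 8 dB for $\eta=80$. The lossless protocol is limited to $\mathcal G=N/e$.

Several routes beyond this value have been studied [5]. Generalized echoes resist collective dephasing [6], and the echo of a cat state reaches the HL in the absence of loss [7–9]. Carrasco *et al.* [10] recently optimized twist-and-turn cat interferometers numerically, treating dissipation as a contrast factor. Srivastava *et al.* [11] included cavity loss in numerical optimizations for up to 100 atoms. Schemes that rely on a cavity resolving single atoms give deterministic Dicke-state errors of order $\eta^{-1/2}$ [12], or an empirical cat-state fidelity $0.98-2.3\ln N/\eta$ that degrades with atom number [13]. To our knowledge, the best gain that dissipative cavity twisting allows has not been determined.

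Here we show that the optimal shortfall $1-\mathcal G/N$ is of order $\ln\eta/\eta$, independent of $N$ for large ensembles. We give an explicit sequence that achieves it, and a bound that applies to all competing sequences. The sequence combines the cat echo [7–9] with the focusing of a rotor by repeated kicks, due to Averbukh and Arvieu [14]. The new step is to use such focusing as a measurement-free correction of cavity noise.

Our system consists of $N$ spin-$\frac12$ atoms, initially in the coherent spin state (CSS) along $x$. One spin state couples dispersively to a driven cavity on a closed transition. With the linear light shift removed, the atoms obey [5, 15]

$$
\dot\rho=-i[\chi S_z^2+\boldsymbol\Omega\cdot\mathbf S,\rho]+\Gamma\,\mathcal D[S_z]\rho+\frac\gamma2\sum_i\mathcal D[\sigma_z^{i}]\rho ,
\tag{1}
$$

where $\mathcal D[B]\rho=B\rho B^\dagger-\frac12\{B^\dagger B,\rho\}$. The rate $\Gamma$ describes undetected light leaving the cavity, and $\gamma$ describes scattering into free space. The rates of Koppenhöfer and Clerk (Ref. [15], Table I, asymmetric feedback) satisfy

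$$
\gamma=\zeta\left(\frac{\chi^2}{\Gamma}+\frac\Gamma4\right),\qquad \zeta\equiv\frac2\eta .
\tag{2}
$$

Drive power and detuning set $\Gamma$ and $\chi$, including the sign of $\chi$. The global rotations $\boldsymbol\Omega$ are taken to be ideal.

A pulse with twist $\mu=\chi t$ and $v=\Gamma t$ has three commuting effects. It applies $e^{-i\mu S_z^2}$. It rotates the ensemble about $z$ by a Gaussian random angle $\xi$ of variance $v$. It also multiplies each atom's transverse spin by $e^{-a}$, where $a=\zeta(\mu^2/v+v/4)$. For a readout $O$ of a rotation angle $\theta$, the gain is $\mathcal G=(\partial_\theta\langle O\rangle)^2/(N\,\mathrm{var}\,O)$. Detection adds a variance $\sigma_d^2N/4$ to the measured spin component.

We first consider a pulse with $\mu=\pi/2$, which for even $N$ applies

$$
U=e^{-i\pi S_z^2/2}=e^{-i\pi/4}\,\frac{1+i\Pi}{\sqrt2},\qquad \Pi=(-1)^{S_z}.
\tag{3}
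$$

It turns the CSS into a cat state along $\pm x$. Scattering commutes with $U$, so it shortens both components by $C=e^{-a}$ but preserves the cat's coherence. Cavity leakage turns the cat axis by $\xi$. These errors cost about $2a$ and $v$ in relative gain. Since $av\ge\pi^2\zeta/4$, their sum leaves a shortfall of $2\pi/\sqrt\eta$ to leading order, whatever the readout (see Supplementary Materials).

The axis error can, however, be corrected. Both $S_y^2$ and $S_z^2$ commute with $\Pi$, so they can steer the two components toward $\pm x$ without distinguishing them. The correction fails only for $|\xi|>\pi/2$, which is exponentially rare in $1/v$. A similar tolerance to small shifts underlies grid codes [16]. We may then allow a much larger $v$, and hence much less scattering. The full sequence is:

1. Squeeze $S_z$ with a weak twist and a rotation about $x$.
2. Create the cat with $\mu=\pi/2$, noise variance $v$ and contrast $C=e^{-a}$.
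3. Apply $M$ alignment steps, each a weak $S_y^2$ pulse followed by a weak $S_z^2$ pulse.
4. Apply the signal $e^{-i\theta S_x}$, biased to $\theta=\pi/(2NC)$.
5. Reverse the cat pulse with $\mu=-\pi/2$, noise variance $v'$ and contrast $e^{-a'}$.
6. Measure $S_x$.

The initial squeezing allows the alignment pulses to be so weak that their own dissipation vanishes as $N$ grows. With the pulse strengths given in the Supplementary Materials, the cat axis follows the map

$$
\phi_l=\phi_{l-1}-d_l,\qquad d_l=\tfrac14d_{l-1}+\tfrac18\sin2\phi_{l-1},\qquad \phi_0=\xi,\quad d_0=0,
\tag{4}
$$

for which $|\tan\phi_M|\le e^{-M/5}|\tan\xi|$.

Our first result is a bound on the gain of this sequence, with the dissipation of every pulse included. There is an absolute constant $L$ such that, for all even $N$, all $M$, $\eta\ge2$ and $a\le1$,

$$
\frac{\mathcal G}{N}\ \ge\ \frac{e^{-2a-v'}\,m_M^2}{1+(2+\sigma_d^2)\,e^{2a+2a'}/N}-L^{M+1}N^{-1/12},
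\qquad
m_M=\mathbb E_\xi\!\left[\cos^2\!\phi_M\,\sin\!\left(\tfrac\pi2\cos\phi_M\right)\right].
\tag{5}
$$

Scattering during the reversal, described by $a'$, drops out for large $N$ because the final signal is macroscopic. Taking $N\to\infty$, and then $M\to\infty$ and $v'\to0$, the guaranteed value of $\mathcal G/N$ tends to

$$
\exp\!\left[-\frac{\pi^2/v+v}{\eta}\right]\left(\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\,e^{-(2j+1)^2v/2}\right)^{2}.
\tag{6}
$$

For large $\eta$, a number of steps $M=O(\ln\eta)$ suffices to give

$$
\frac{\mathcal G}{N}\ \ge\ 1-\frac{8\ln\eta}{\eta}-O\!\left(\frac1\eta\right).
\tag{7}
$$

This holds for all even $N$ above a fixed power of $\eta$, and for detection noise as large as $\sigma_d^2=N/\eta$. A single alignment step, or five cavity pulses in all, already lowers the large-$N$ shortfall from order $\eta^{-1/2}$ to order $\eta^{-3/4}$.

We next ask whether another sequence could do better. Let $\chi$, $\Gamma$ and $\boldsymbol\Omega$ be arbitrary prescribed functions of time, and let $A=\int\gamma\,dt$ over the state preparation. Let the signal be a subsequent rotation about any axis, followed by any operations and any measurement. Our second result is that, for every $N$ and $\eta$,

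$$
\frac{\mathcal G}{N}\ \le\ 1-\max\left\{\frac{2}{\eta+2},\ \frac{3}{2\eta}\,W\!\left(\frac{\eta}{2e}\right)\right\}+\frac{2+4A}{N}.
\tag{8}
$$

Here $W$ is the Lambert function, with $W(x)\sim\ln x$. The last term vanishes for large $N$ unless each atom scatters of order $N$ photons or more. The bound covers SATIN, generalized echoes, scrambling protocols and optimized twist-and-turn sequences, whenever they are implemented through Eq. (1). Equations (7) and (8) determine the optimal shortfall at large $\eta$ to within a factor $16/3$.

Table 1 compares the protocols within the same model. Without any fitted parameter, the model places SATIN close to the measured and projected values of Ref. [4]. Realignment improves on SATIN by 3.7 dB at the cooperativity of that experiment. At $\eta=80$ it improves by 6.6 dB and also surpasses lossless SATIN. Its advantage over the uncorrected cat is marginal at $\eta=7.7$ and becomes substantial at higher cooperativity.

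**Table 1. Distance from the HL, $10\log_{10}(N/\mathcal G)$, for $N\to\infty$.** Entries are evaluations of the indicated formulas. The realigned cat uses $v=1.1$, $0.45$ and $0.26$, respectively.

| | $\eta=7.7$ | $\eta=80$ | $\eta=800$ |
|---|---|---|---|
| SATIN, Ref. [4] | 12.6 dB (measured) | 8 dB (projected) | – |
| Optimized SATIN, $\sigma_d^2=0.15$, Eq. (S12) | 12.1 dB | 8.2 dB | 6.2 dB |
| Uncorrected cat, any readout, Eq. (S13) | ≥ 8.5 dB | ≥ 2.7 dB | ≥ 0.9 dB |
| **Realigned cat, Eq. (6)** | **8.4 dB** | **1.6 dB** | **0.24 dB** |
| Any sequence with $A\ll N$, Eq. (8) | ≥ 1.0 dB | ≥ 0.16 dB | ≥ 0.03 dB |

These are theoretical results for Eq. (1). The remainder in Eq. (5) is not optimized and is small only for ensembles far larger than 350 atoms, so we claim no improvement at that atom number. The cat pulse needs about $\sqrt N$ times the twist of SATIN. One Raman spin flip or one lost atom destroys the cat's coherence, which makes the closed transition essential. Decoherence during the signal is not included. The parity of $N$ must also be known: for odd $N$, one replaces $S_z$ by $S_z-\frac12$ in Eq. (3), which adds a fixed rotation.

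Within these conditions, the approach to the HL is governed by $\ln\eta/\eta$, and a short open-loop sequence achieves this rate. Two $\pi/2$ pulses around the signal convert the sequence into a Ramsey interferometer. Equation (8) also shows that any improvement in the scaling requires a resource outside Eq. (1), such as detecting or recycling the light that leaves the cavity.

## Supplementary Materials

**Notation.** We work in the full $2^N$-dimensional space. Let $\mathbf s=2\mathbf S/N$, $s_+=s_x+is_y$ and $\|B\|_\rho=(\mathrm{Tr}\,\rho B^\dagger B)^{1/2}$. Define $T=\langle s_x^2+s_y^2\rangle$ and $\Sigma=\langle\mathbf s^2\rangle\le1+2/N$. Single-atom dephasing damps transverse pair correlations at rate $2\gamma$. The dissipators in Eq. (1) therefore conserve the distribution of $S_z$ and give

$$
\dot T=\dot\Sigma=-2\gamma\,(T-2/N),\qquad \tfrac{d}{dt}\langle s_+\rangle=-(\gamma+\Gamma/2)\langle s_+\rangle .
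\tag{S1}
$$

Collective unitaries conserve $\Sigma$. In the proof of Eq. (5), all implied constants are absolute because $\zeta\le1$ and $C\ge1/e$. We may assume $4^M\le N^{1/12}$, since otherwise Eq. (5) is trivial for $L\ge4$.

**Initial squeezing.** Step 1 uses $\mu=v=g/N$ with $g=N^{1/3}$, so its contrast is $c_0=e^{-5\zeta\mu/4}$. The one-axis-twisting moments [2], with the dephasing factors included, are $\langle S_z^2\rangle=N/4$ and

$$
\begin{aligned}
\langle s_x\rangle&=c_0e^{-\mu/2}\cos^{N-1}\mu=1-O(N^{-1/3}),\\
\tfrac12\langle\{S_y,S_z\}\rangle&=c_0e^{-\mu/2}\,\tfrac{N(N-1)}4\sin\mu\cos^{N-2}\mu=\tfrac N4\,g\,[1-O(N^{-1/3})],\\
\langle S_y^2\rangle&=\tfrac N4+c_0^2\,\tfrac{N(N-1)}8\left(1-e^{-2\mu}\cos^{N-2}2\mu\right)\le\tfrac N4(1+g+g^2).
\end{aligned}
$$

It follows that $\langle(S_z-S_y/g)^2\rangle=O(N^{2/3})$. We rotate about $x$ by $\arctan(1/g)$, so that this combination lies along $z$. The resulting state satisfies

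$$
\|S_z\|_\rho=O(N^{1/3}),\qquad \|s_x-1\|_\rho^2+\|s_y\|_\rho^2=T-2\langle s_x\rangle+1=O(N^{-1/3}).
\tag{S2}
$$

**Alignment pulses.** Set $b_l=4^lN^{5/12}\le\sqrt N$. Step $l$ applies $e^{-i\lambda_ls_y^2}$ and then $e^{-i\tau_lS_z^2}$, with

$$
\lambda_l=b_l/C^2,\qquad \tau_l=1/(16b_l).
$$

The second pulse has noise variance $\tau_l$ and scattering exponent $5\zeta\tau_l/4$.

The first is a cavity pulse between opposite $\pi/2$ rotations about $x$, with twist $\mu_l=4\lambda_l/N^2$ and noise variance $\mu_l/\sqrt N$. The dissipator in Eq. (1) has norm at most $\Gamma N^2/2+N\gamma$ as a map on trace-class operators. By Duhamel's formula, replacing this pulse by its unitary part changes any state by at most $(2+5\zeta)\lambda_l/\sqrt N$ in trace norm. Replacing all $M$ of them costs

$$
\epsilon_y=O(4^MN^{-1/12}).
\tag{S3}
$$

After this replacement, every operation in steps 2 and 3 commutes with $U$. The $S_y^2$ unitaries commute with $\Pi$, and all other operations have Kraus operators diagonal in the $z$ basis. The state before the signal is thus

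$$
\mathbb E_\xi\big[U\rho_M(\xi)U^\dagger\big].
\tag{S4}
$$

Here $\rho_0(\xi)$ is the squeezed state, dephased by the factor $C$ and rotated about $z$ by $\xi$. The state $\rho_l(\xi)$ results from $\rho_0(\xi)$ after $l$ alignment steps.

**Motion of the cat axis.** We compare $\rho_l(\xi)$ with the classical trajectory

$$
p_l=p_{l-1}-b_l\sin2\phi_{l-1},\qquad \phi_l=\phi_{l-1}+2\tau_lp_l,\qquad (\phi_0,p_0)=(\xi,0).
$$

With $d_l=-p_l/(8b_l)$, this is Eq. (4). Define the errors

$$
e_l^2=\|s_x-C\cos\phi_l\|_{\rho_l}^2+\|s_y-C\sin\phi_l\|_{\rho_l}^2,\qquad \Delta_l=\|S_z-p_l\|_{\rho_l}/b_l .
$$

By Eq. (S1), dephasing by $C$ multiplies the second quantity in Eq. (S2) by $C^2$ and adds at most $2/N$. Hence $e_0=O(N^{-1/6})$ and $\Delta_0=O(N^{-1/12})$, uniformly in $\xi$.

Under $V=e^{-i\lambda s_y^2}$, the operator $s_y$ is conserved, while

$$
i[s_y^2,s_x]=\tfrac2N\{s_y,s_z\},\qquad i[s_y^2,S_z]=-\{s_x,s_y\}.
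$$

Integrating these equations gives the operator-norm bounds

$$
\|V^\dagger s_xV-s_x\|\le\frac{4\lambda}N,\qquad \big\|V^\dagger S_zV-S_z+\lambda\{s_x,s_y\}\big\|\le\frac{4\lambda^2}N .
$$

For $|\alpha|,|\beta|\le1$, write $s_xs_y-\alpha\beta=s_x(s_y-\beta)+\beta(s_x-\alpha)$, and likewise for the opposite order. This shows that $\|\{s_x,s_y\}-C^2\sin2\phi_{l-1}\|_{\rho_{l-1}}\le4e_{l-1}$. The $S_y^2$ pulse therefore raises $e$ by $O(N^{-1/2})$ and yields

$$
\Delta_l\le\tfrac14\Delta_{l-1}+4C^{-2}e_{l-1}+O(N^{-1/2}).
$$

The $S_z^2$ pulse leaves $\Delta_l$ unchanged. Its unitary part maps $s_+$ to $s_+e^{i\tau_l(2S_z+1)}$. Since $\|s_+\|\le2$,

$$
\big\|s_+e^{i\tau_l(2S_z+1)}-Ce^{i\phi_l}\big\|_\rho\le\big\|s_+-Ce^{i\phi_{l-1}}\big\|_\rho+2\tau_l(2b_l\Delta_l+1).
$$

The squared norm $\|s_+-Ce^{i\phi}\|_\rho^2$ differs from the corresponding $e^2$ by $2|\langle s_z\rangle|/N\le2/N$. By Eq. (S1), the noise of this pulse changes $e^2$ by $O(\tau_l)$. Thus

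$$
e_l\le e_{l-1}+\tfrac14\Delta_l+O(N^{-5/24}).
$$

Iterating the two recursions gives, for an absolute constant $L_0$ and every $\xi$,

$$
e_M\le L_0^{M+1}N^{-1/12}.
\tag{S5}
$$

**Signal and noise at readout.** Any operator $B$ that anticommutes with $\Pi$ obeys $U^\dagger BU=iB\Pi$ and $UBU^\dagger=-iB\Pi$. Operators that commute with $\Pi$ are unchanged. Applying these rules twice gives the exact identity

$$
U^\dagger e^{i\theta S_x}\,Us_xU^\dagger\,e^{-i\theta S_x}U=s_x\cos(N\theta s_x)+s_x\sin(N\theta s_x)\,\Pi .
$$

The noise of the reversed pulse multiplies the mean readout by $e^{-a'-v'/2}$. Using Eqs. (S3) and (S4), the slope at $\theta=\pi/(2NC)$ is

$$
\partial_\theta\langle s_x\rangle=Ne^{-a'-v'/2}\left\{\mathbb E_\xi\Big\langle-s_x^2\sin\frac{\pi s_x}{2C}+s_x^2\cos\frac{\pi s_x}{2C}\,\Pi\Big\rangle_{\rho_M(\xi)}+O(\epsilon_y)\right\}.
$$

Both functions of $s_x$ are Lipschitz on $[-1,1]$. We may therefore replace $s_x$ by $\alpha=C\cos\phi_M$ at a cost $O(e_M)$. The term containing $\Pi$ is then at most $|\alpha\langle\Pi\rangle|$. Because $\{s_x,\Pi\}=0$, we have $2\alpha\langle\Pi\rangle=-\langle\{s_x-\alpha,\Pi\}\rangle$, so $|\alpha\langle\Pi\rangle|\le e_M$. Hence

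$$
\partial_\theta\langle s_x\rangle=-Ne^{-a'-v'/2}\left[C^2m_M+O(L_0^{M+1}N^{-1/12}+\epsilon_y)\right].
\tag{S6}
$$

For the variance we use the actual noisy state. Equations (S1) and (S2) give $\Sigma\le C^2+O(1/N)$ after the cat pulse. This persists through the alignment, where $\dot\Sigma\le4\gamma/N$ and $\int\gamma\,dt=O(1)$, and through the signal rotation. Since $T\le\Sigma$, applying Eq. (S1) to the reversed pulse and adding detection noise gives

$$
\mathrm{var}(s_x)\le e^{-2a'}\left[C^2+O(1/N)\right]+(2+\sigma_d^2)/N .
\tag{S7}
$$

Inserting Eqs. (S6) and (S7) into the definition of $\mathcal G$ proves Eq. (5).

**Convergence of the alignment.** The map (4) is odd and commutes with shifts by $\pi$, so it suffices to consider $0\le\xi<\pi/2$. Suppose $0\le d_l\le\phi_l<\pi/2$, as holds for $l=0$. Then $0\le d_{l+1}\le\phi_l/2$, so $d_{l+1}\le\phi_{l+1}\le\phi_l$, and the hypothesis propagates.

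Moreover, $\phi_{l+1}\le\phi_l-h$ with $h=\frac18\sin2\phi_l$. On $[\phi_l-h,\phi_l]$ we have $\sin2\phi\le\frac54\sin2\phi_l$. Since $\frac{d}{d\phi}\ln\tan\phi=2/\sin2\phi$, each step lowers $\ln\tan\phi$ by at least $1/5$.

This proves $|\tan\phi_M|\le e^{-M/5}|\tan\xi|$, with $\cos\phi_M$ keeping the sign of $\cos\xi$. By dominated convergence, $m_M\to\mathbb E\,\mathrm{sgn}\cos\xi$. The Fourier series of the square wave then gives Eq. (6).

For a rate, use $c^2\sin(\pi c/2)\ge c^3$ on $[0,1]$ and $\cos^3\phi\ge1-\frac32\tan^2\phi$ for $|\phi|<\pi/2$. Splitting the average at $|\xi|=\pi/2-\delta$ gives

$$
m_M\ge1-\frac{3e^{-2M/5}}{2\delta^2}-2\exp\left[-\frac{(\pi/2-\delta)^2}{2v}\right].
$$

With $\ell=\ln(1/\zeta)$, choose

$$
v=\frac{\pi^2}{8\ell},\qquad \delta=\frac1\ell,\qquad M=\left\lceil\tfrac52\ln(\ell^2/\zeta)\right\rceil,\qquad v'=\zeta .
$$

Then $m_M\ge1-(\frac32+2e^{4/\pi})\zeta$, $2a=4\zeta\ell+O(\zeta)$ and $a'=O(1)$. The factor $L^{M+1}$ is bounded by a fixed power of $\eta$, so Eq. (7) follows from Eq. (5).

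For the five-pulse version, take $M=1$ and $\tau_1=1/(4b_1)$. The error estimates change only by constants, and now $\phi_1=\xi-\frac12\sin2\xi$. Since $|\phi_1|\le\frac23|\xi|^3$, we obtain $1-m_1=O(v^3)$. The choice $v=\zeta^{1/4}$, $v'=\zeta$ gives a shortfall $O(\zeta^{3/4})$ as $N\to\infty$.

**Bound for arbitrary sequences.** We bound the gain by the spin variance along quantum trajectories, an approach also used in Ref. [18]. Let $\Gamma_1=\min(\Gamma,|\chi|)$. We unravel the part $\Gamma_1$ of the collective dephasing as a homodyne measurement of $S_z$, and the remainder as a known random rotation [17]:

$$
d\rho_c=\mathcal L\rho_c\,dt+\sqrt{\Gamma_1}\,\{S_z-\langle S_z\rangle_c,\rho_c\}\,dw_1-i\sqrt{\Gamma-\Gamma_1}\,[S_z,\rho_c]\,dw_2 .
$$

Here $\mathcal L$ is the generator in Eq. (1), and $w_1,w_2$ are independent Wiener processes. The average of $\rho_c$ is $\rho$, so no actual measurement is assumed.

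In the state $\rho_c$, let $\mathbf r=\langle\mathbf s\rangle_c$, $r_+=r_x+ir_y$, $V_j=\mathrm{var}_c(s_j)$ and $c=\frac12\langle\{s_z,s_+\}\rangle_c-r_zr_+$. Define the trajectory averages

$$
R=\mathbb E|\mathbf r|^2,\quad X=\mathbb E|r_+|^2,\quad Y=\mathbb E(V_x+V_y),\quad Z=\mathbb EV_z,\quad K^2=\mathbb E|c|^2 .
$$

Then $T=X+Y$ and $\Sigma-R=Y+Z$. The quantum Fisher information $F$ is convex, is at most four times the variance of the generator, and satisfies $\mathcal G\le F/N$ [1]. For any signal axis and any readout, therefore,

$$
\mathcal G/N\le Y+Z .
\tag{S8}
$$

Rotations conserve $R$, so we omit $\boldsymbol\Omega$. The conditional spin obeys $dr_z=\sqrt{\Gamma_1}NV_z\,dw_1$ and

$$
dr_+=\left[i\chi N(r_zr_++c)-(\gamma+\tfrac\Gamma2)r_+\right]dt+\sqrt{\Gamma_1}\,Nc\,dw_1+i\sqrt{\Gamma-\Gamma_1}\,r_+\,dw_2 .
$$

Itô's rule, the Cauchy–Schwarz inequality and $\mathbb EV_z^2\ge Z^2$ give

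$$
-\dot R-2\gamma X\le2|\chi|N\sqrt X\,K-\Gamma_1N^2(K^2+Z^2)+\Gamma_1X .
\tag{S9}
$$

Adding the Robertson–Schrödinger relations for $(s_z,s_x)$ and $(s_z,s_y)$ gives $|c|^2+|r_+|^2/N^2\le V_z(V_x+V_y)$. As $V_z\le1$, this implies $K^2+X/N^2\le Y$.

If $Y=0$ or $\chi=0$, the right side of Eq. (S9) is nonpositive. Otherwise, set $k=Z^2/Y$, so that $N^2Z^2\ge k(N^2K^2+X)$. Maximizing over $K$ and using $1-k\le1/(1+k)$, the right side is at most

$$
\frac{\chi^2X}{\Gamma_1(1+k)}+\Gamma_1(1-k)X\le\left(\frac{\chi^2}{\Gamma_1}+\Gamma_1\right)\frac{XY}{Y+Z^2}.
$$

The prefactor is at most $2\gamma/\zeta$. For $\Gamma\le|\chi|$, it is at most $2\chi^2/\Gamma$. For $\Gamma>|\chi|$, it equals $2|\chi|$, and Eq. (2) gives $\gamma/\zeta\ge|\chi|$.

Now define $\Lambda(t)=\int_0^t2\gamma T\,dt'$ and $u=R+\Lambda$, so that $u(0)=1$. We have shown that

$$
\dot u\ge-\frac{2\gamma}{\zeta}\,\frac{XY}{Y+Z^2}.
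\tag{S10}
$$

Integrating Eq. (S1) from $\Sigma(0)=1+2/N$ gives

$$
Y+Z=1-u+(2+4A)/N .
\tag{S11}
$$

It remains to bound $u$ from below, which we do in two ways. First, Eq. (S10) implies $\dot u\ge-2\gamma X/\zeta\ge-\dot\Lambda/\zeta$. Thus $u\ge1-\Lambda/\zeta\ge1-u/\zeta$, or $u\ge2/(\eta+2)$.

Second, $Z-Z^2\le\frac14$ and Eq. (S11) imply $Y+Z^2\ge\frac34-u$. Also $X\le R\le u$ and $2\gamma Y\le\dot\Lambda$. Whenever $u<\frac34$, Eq. (S10) therefore gives

$$
-\left(\frac{3}{4u}-1\right)\dot u\le\frac{\dot\Lambda}\zeta .
$$

If the final value of $u$ is below $\frac34$, integrating from the last time at which $u=\frac34$ yields

$$
\frac34\ln\frac3{4u}-\frac34+u\le\frac\Lambda\zeta\le\frac u\zeta .
$$

With $\omega=4u/(3\zeta)$, this implies $\omega e^\omega\ge1/(e\zeta)$, that is, $u\ge\frac{3\zeta}4W\!\left(\frac1{e\zeta}\right)$. The same inequality holds trivially for $u\ge\frac34$, since $W(x)\le x$. Together with Eqs. (S8) and (S11), the two bounds prove Eq. (8).

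**SATIN in the same model.** Take $\mu=\pm q/\sqrt N$, with scattering exponents $a$ and $a'$, so that $Nv\to\zeta q^2/a$ and $Nv'\to\zeta q^2/a'$. The signal is a rotation about $y$, and $S_y$ is measured. At $\theta=0$ the twists cancel, and the measured variance is, to leading order,

$$
\tfrac N4\left[1+\sigma_d^2+e^{-2a-2a'}N(v+v')\right].
$$

For the slope, let $f=e^{-i\mu(2S_z+1)}$. The reversed twist maps $S_+$ to $S_+f$, and $i[S_y,S_+f]=i\mu S_+(S_++S_-)f+O(N)$. The forward twist turns this into

$$
i\mu\left[S_+^2e^{i\mu(2S_z+3)}+S_+S_-f\right]+O(N).
$$

In the dephased CSS, $s_\pm\to e^{-a}$, and $2\mu S_z$ becomes Gaussian with variance $q^2$. The slope is therefore $\frac12\mu N^2e^{-2a-a'-q^2/2}$ to leading order, and

$$
\frac{\mathcal G}N\to\frac{q^2e^{-q^2-2a}}{(1+\sigma_d^2)e^{2a+2a'}+\zeta q^2(1/a+1/a')}.
\tag{S12}
$$

The entries in Table 1 correspond to $(q^2,a,a')\approx(0.5,0.105,0.18)$, $(0.72,0.047,0.078)$ and $(0.88,0.020,0.029)$. The first gives $q\approx0.7$, the optimum observed in Ref. [4].

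**The uncorrected cat.** One cat pulse applied to the CSS produces $\int w(\xi)\,U\varrho_\xi U^\dagger\,d\xi$. Here $w$ is the wrapped Gaussian density, and $\varrho_\xi$ is the product state with Bloch vector $C(\cos\xi,\sin\xi,0)$.

The sum $\varrho_\xi+\varrho_{\xi+\pi}$ commutes with $\Pi$, so $U$ leaves it unchanged. The state can thus be written as

$$
\int_{-\pi/2}^{\pi/2}\Big\{[w(\xi)-w(\xi+\pi)]\,U\varrho_\xi U^\dagger+w(\xi+\pi)\,(\varrho_\xi+\varrho_{\xi+\pi})\Big\}\,d\xi ,
$$

with nonnegative weights. The product states have $F\le N$. For a signal about $x$, the remaining terms have $F\le4\langle S_x^2\rangle\le N^2C^2\cos^2\xi+N$. By convexity, every readout obeys

$$
\frac{\mathcal G}N\le e^{-2a}\,\mathbb E\big[\cos\xi\,|\cos\xi|\big]+\frac1N .
\tag{S13}
$$

The first term is largest near $v=1.4$, $0.45$ and $0.12$ for the three cooperativities in Table 1. For large $\eta$ it behaves as $1-\pi^2/(\eta v)-v$, whose maximum is $1-2\pi/\sqrt\eta$.
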